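\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Symplectic forms of non-hard Lefschetz type]{Symplectic forms of non-hard Lefschetz type on toric manifolds and on blow-ups of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

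\begin{abstract}
In this paper, we show that every complex projective manifold of dimension at least three has a blow-up on which a K\"ahler form can be deformed, through symplectic forms, to a form without the hard Lefschetz property. On the projectivization of a rank two bundle over $\CP^2$, such a deformation exists if and only if $c_1^2-4c_2>9$, and in this range we determine all cohomology classes which can be reached from the K\"ahler cone. This gives toric examples with $b_2=2$ in every complex dimension $n\geq 3$. We also give an example in complex dimension two. These dimensions and this Betti number are the smallest possible. Our results strengthen a theorem of Cho, whose example is a threefold fibered over a $K3$ surface.
\end{abstract}
\maketitle

\section{Introduction}

A symplectic form $\sigma$ on a compact $2n$-manifold $M$ is of \textit{hard Lefschetz type} if
\[
[\sigma]^{n-k} : H^k(M;\R)\longrightarrow H^{2n-k}(M;\R)
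\]
is bijective for all $0\le k\le n$. If not, it is of \textit{non-hard Lefschetz type}. Every K\"ahler form is of hard Lefschetz type. The K\"ahler forms of a compact K\"ahler manifold $M$ make up a convex set, so they lie in one path component of the space of symplectic forms. We call this component the \textit{K\"ahler deformation class} of $M$, and we write $\mathcal D(M)\subset H^2(M;\R)$ for the set of cohomology classes of its members. Cho discovered that the hard Lefschetz property can be lost inside this component.

\begin{theorem}\cite[Theorem 1.3]{Cho}\label{thm:cho}
There is a simply connected compact K\"ahler threefold without odd cohomology whose K\"ahler deformation class contains a form of non-hard Lefschetz type.
\end{theorem}

Cho's threefold is a $\CP^1$-bundle over a $K3$ surface. It has $b_2=23$, and the deformation moves the symplectic class in the direction of the holomorphic two-form. One may suspect that such a two-form is indispensable, which leads to the following question.

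\begin{question}\label{question}
Which compact K\"ahler manifolds have a form of non-hard Lefschetz type in their K\"ahler deformation class? Can such a manifold be rational, or toric? Can it be a surface?
\end{question}

Symplectic forms outside the K\"ahler cone are known in several other situations. For complex surfaces they were constructed by Dr\u{a}ghici \cite{Dr}, Li and Usher \cite{LU}, and Cascini and Panov \cite{CP}; see \cite{LN} for recent results. In complex dimension three, Tolman's manifold \cite{To} is a $\CP^1$-bundle over $\CP^2$ by \cite{GKZ}, and Lindsay and Panov \cite{LP} proved that some of its symplectic forms have no compatible K\"ahler metric. Tolman's forms are nevertheless of hard Lefschetz type. We do not know of an earlier example for Question \ref{question} with $h^{2,0}=0$, or of complex dimension two. Our first theorem answers the question for projective manifolds of dimension at least three up to birational equivalence.

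\begin{theorem}\label{thm:main}
Let $M$ be any complex projective manifold of dimension $n\geq3$. Then there are a composition $M'\to M$ of blow-ups along smooth centers and a path $\{\sigma_t\}_{0\le t\le1}$ of symplectic forms on $M'$ such that
\begin{enumerate}
\item $\sigma_0$ is a K\"ahler form,
\item the class $[\sigma_t]$ is of type $(1,1)$ for every $t$, and
\item $[\sigma_1]^{n-2}:H^2(M';\R)\to H^{2n-2}(M';\R)$ is not injective.
\end{enumerate}
\end{theorem}

Blowing up is necessary, because on a K\"ahler manifold with $b_2=1$ every symplectic class is a multiple of a K\"ahler class. The assumption $n\geq 3$ is also necessary, because all symplectic forms on a simply connected four-manifold are of hard Lefschetz type.

For $\CP^1$-bundles over $\CP^2$ we can answer Question \ref{question} completely. Let $E$ be a rank two bundle over $\CP^2$, let $\PP(E)$ be the bundle of lines in $E$, and let $h$ be the hyperplane class of $\CP^2$. We put
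\[
p(E)=c_1(E)^2-4c_2(E)\in\Z,\qquad \xi=c_1(\OO_{\PP(E)}(1)),\qquad \zeta=\xi+\tfrac12c_1(E).
\]
Then $\zeta$ and $h$ form a basis of $H^2(\PP(E);\R)$.

\begin{theorem}\label{thm:bundle}
Let $E$ be a holomorphic rank two bundle over $\CP^2$ and let $p=p(E)$.
\begin{enumerate}
\item The K\"ahler deformation class of $\PP(E)$ contains a form of non-hard Lefschetz type if and only if $p>9$.
\item If $p\geq9$, then $\mathcal D(\PP(E))=\{f\zeta+wh \mid w>\frac32f>0\}$. The classes in this cone which violate the hard Lefschetz property are those with $2w=\sqrt p\,f$.
\end{enumerate}
\end{theorem}

The toric threefold $X_k=\PP(\OO\oplus\OO(k))$, $k\ge 0$, has $p=k^2$, and its K\"ahler cone is $\{w>\frac k2f>0\}$. Thus $X_4$ already has all the properties in Theorem \ref{thm:cho}.

\begin{corollary}\label{cor:toric}
Among the smooth projective toric threefolds with $b_2\le2$, those with a form of non-hard Lefschetz type in their K\"ahler deformation class are exactly the $X_k$ with $k\geq4$. For every $n\geq3$, there is a smooth projective toric $n$-fold with $b_2=2$ which has such a form.
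\end{corollary}

If a fundamental group is allowed, the dimension in Theorem \ref{thm:cho} can be lowered to two. On a curve the hard Lefschetz property is automatic.

\begin{theorem}\label{thm:surface}
The K\"ahler deformation class of a product of two compact Riemann surfaces of genus at least two contains a form of non-hard Lefschetz type.
\end{theorem}

These results apply to a question of Khesin and McDuff \cite[Section 4]{Yan}, who asked whether the dimension of the symplectic harmonic cohomology can vary along a path of symplectic forms. By Mathieu \cite{Ma} and Yan \cite{Yan}, all classes have harmonic representatives exactly when the form is of hard Lefschetz type. So the dimension varies along each of our paths. Earlier examples are in \cite{Yan,IRTU,Cho}.

We now explain the construction. For a unitary connection $A$ with curvature $F_A$, let $R_A=\frac{i}{2\pi}F_A$, and let $R_A^0$ be the trace-free part of $R_A$.

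\begin{definition}
Let $E$ be a Hermitian bundle over a compact K\"ahler manifold $(B,J)$. A \textit{tame pair} $(A,\kappa)$ on $E$ consists of a unitary connection $A$ and a K\"ahler form $\kappa$ on $B$ such that
\[
\|R^0_A(x,Jx)\|<\kappa(x,Jx)\qquad\text{for all nonzero }x\in TB,
\]
where $\|\cdot\|$ is the operator norm.
\end{definition}

A tame pair gives a symplectic form on $\PP(E)$. The inequality involves only the $(1,1)$-part of the curvature, and the $(2,0)$-part can be used to make $p(E)$ as large as we like. This is the content of our key proposition.

\begin{proposition}\label{prop:key}
Let $E$ be a smooth Hermitian rank two bundle over $\CP^2$ with $p(E)\geq9$. For every $w>\frac32$, there is a tame pair $(A,\kappa)$ on $E$ with $[\kappa]=wh$.
\end{proposition}

We obtain $E$ as the direct image of a line bundle on a $K3$ double cover of $\CP^2$, as Schwarzenberger \cite{Sch} did for holomorphic bundles on double planes. Our line bundle is not holomorphic. Its curvature comes from the holomorphic two-form of the $K3$ surface. This form contributes nothing to $H^2(\PP(E))$, but its square survives in $c_2(E)$. The use of a $K3$ surface is suggested by \cite{Cho}, and the observation that holomorphic two-forms do not affect tameness appears in \cite{Dr}.

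\begin{remark}
Three problems are left open. We do not treat non-projective K\"ahler manifolds in Theorem \ref{thm:main}. Theorem \ref{thm:bundle} does not concern other deformation classes of symplectic forms. Finally, our forms are not constructed to be invariant under a circle action, so they do not answer Karshon's question on Hamiltonian circle actions with isolated fixed points (see \cite{Cho2}).
\end{remark}

The paper is arranged in the following way. Section 2 contains the construction and the proof of Proposition \ref{prop:key}. In Section 3, we compute a Gromov--Witten invariant of $\PP(E)$ and prove Theorem \ref{thm:bundle} and Corollary \ref{cor:toric}. In Section 4, we prove Theorem \ref{thm:main}. In Section 5, we prove Theorem \ref{thm:surface} and give examples in higher degrees.

\section{Construction}

All connections are unitary, and $dd^c=\frac{i}{2\pi}\partial\db$. We denote by $\omega_{FS}$ the Fubini--Study form of $\CP^2$ in the class $h$. The bundles $\OO(j)$ carry the Fubini--Study metrics unless we say otherwise.

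Let $E$ be a Hermitian bundle of rank $r$ over a compact K\"ahler manifold $(B,J)$, and let $\pi:\PP(E)\to B$ be the projection. A connection $A$ splits $T\PP(E)$ into horizontal and vertical parts, and we write a tangent vector as $(x,y)$ with $x\in TB$ and $y$ vertical. It also induces a connection on $\OO_{\PP(E)}(1)$, whose Chern form we call $\xi_A$. For a K\"ahler form $\kappa$ on $B$, consider the coupling form (see \cite{GLS})
\[
\Omega_{A,\kappa}=\xi_A+\tfrac1r\pi^*\tr R_A+\pi^*\kappa .
\]
It is closed, and for $r=2$ its class is $\zeta+\pi^*[\kappa]$. At the line spanned by a unit vector $v$, the formula for the curvature of a subbundle gives
\begin{equation}\label{eq:coupling}
\Omega_{A,\kappa}\big((x,y),(x',y')\big)=\kappa(x,x')-\langle R^0_A(x,x')v,v\rangle+\omega_V(y,y'),
\end{equation}
where $\omega_V$ is the Fubini--Study form of the fiber.

\begin{lemma}\label{lem:tame}
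If $(A,\kappa)$ is a tame pair, then $\Omega_{A,\kappa}$ is symplectic. For every holomorphic structure on $E$, this form belongs to the K\"ahler deformation class of $\PP(E)$. In particular, that class does not depend on the holomorphic structure.
\end{lemma}

\begin{proof}
By \eqref{eq:coupling}, $\Omega_{A,\kappa}$ tames the almost complex structure $(x,y)\mapsto(Jx,iy)$, so it is nondegenerate. Any two tame pairs are joined by a path of tame pairs: add a large multiple of a fixed K\"ahler form to both K\"ahler forms, and then interpolate linearly. If $A$ is the Chern connection of a holomorphic structure and $\kappa$ is large, then $(A,\kappa)$ is tame and $\Omega_{A,\kappa}$ is K\"ahler.
\end{proof}

Let $C=\{P=0\}\subset\CP^2$ be a smooth sextic, with $P$ scaled so that $|P|\le1$. The surface $S=\{z^2=P\}$ in the total space of $\OO(3)$ is a $K3$ surface. We denote the double covering by $q:S\to\CP^2$, its involution by $\iota$, and the ramification curve by $\widetilde C=\{z=0\}$. Put $H=q^*h$. Since the invariant part of $H^2(S;\R)$ is $\R H$ and $H^2=2$, we have
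\begin{equation}\label{eq:iota}
\ell-\iota^*\ell=2\ell-(\ell\cdot H)H\qquad\text{for all }\ell\in H^2(S;\Z).
\end{equation}
A holomorphic two-form on $S$ is anti-invariant under $\iota$, since $\CP^2$ has no holomorphic two-form.

\begin{lemma}\label{lem:K3}
Let $p\geq9$ and $p\equiv0,1\pmod 4$. There are a smooth sextic and a class $\ell\in H^2(S;\Z)$ such that $e=\ell-\iota^*\ell$ satisfies $e^2=2(p-9)$ and is represented by the real part $\rho$ of a holomorphic two-form.
\end{lemma}

\begin{proof}
For $p=9$, take $\ell=0$. Otherwise write $p=9+4t-\nu$ with $t\geq1$ and $\nu\in\{0,1\}$. In the $K3$ lattice, choose two orthogonal hyperbolic planes with standard bases $u_1,v_1$ and $u_2,v_2$, and put
\[
H=u_1+v_1,\qquad \ell=\nu u_1+u_2+tv_2,\qquad e=2\ell-\nu H .
\]
Then $H^2=2$, $\ell\cdot H=\nu$, $e\cdot H=0$, and $e^2=8t-2\nu=2(p-9)$. The lattice $\Gamma=\{H,e\}^\perp$ has signature $(1,19)$. Choose $e'\in\Gamma\otimes\R$ with $e'^2=e^2$ which is orthogonal to no nonzero vector of $\Gamma$.

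By the surjectivity of the period map \cite[Chapter 7]{Hu}, there is a marked $K3$ surface $S$ with a holomorphic two-form in the class $e+ie'$. Its Picard lattice consists of the lattice vectors orthogonal to $e$ and $e'$, so it equals $\Z H$. Changing the sign of the marking if necessary, we may assume that $H$ is ample. Then $|H|$ presents $S$ as a double plane branched along a smooth sextic \cite[Chapter 2]{Hu}, and $e=\ell-\iota^*\ell$ by \eqref{eq:iota}.
\end{proof}

Let $L$ be a smooth Hermitian line bundle on $S$ with $c_1(L)=\ell$. To push $L$ forward, we need a connection which comes from $\CP^2$ near $\widetilde C$.

\begin{lemma}\label{lem:cutoff}
Let $\omega_S$ be a K\"ahler form on $S$ and let $\varepsilon>0$. There is a connection $\nabla$ on $L$ such that
\begin{enumerate}
\item over some neighborhood $U$ of $C$, $(L,\nabla)$ is the pull-back of a Hermitian line bundle $L_0\to U$ with connection, and
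\item the form $\eta=R_\nabla-\iota^*R_\nabla$ satisfies $|\eta(x,Jx)|\le\varepsilon\,\omega_S(x,Jx)$ for all $x\in TS$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $r_0$, the map $q$ is a homotopy equivalence from $V=\{|z|<r_0\}$ to its image. Hence, after decreasing $r_0$, we can choose a connection $\nabla'$ on $L$ which is a pull-back over $V$. The form $\eta'=R_{\nabla'}-\iota^*R_{\nabla'}$ represents $e$ and vanishes on $V$. Both $\eta'$ and $\rho$ are anti-invariant, so $\rho=\eta'+d\gamma$ for an anti-invariant one-form $\gamma$.

By anti-invariance, $\gamma$ vanishes on $T\widetilde C$. So there is an anti-invariant function whose differential equals $\gamma$ at the points of $\widetilde C$. Subtracting this differential, we may assume that $|\gamma|\le K|z|$ for a constant $K$.

For any $\delta>0$ there is a function $\chi$ of $|z|$ which is $0$ near $\widetilde C$, is $1$ outside $V$, and satisfies $|z|\,|d\chi|\le\delta$. Indeed, it suffices to take a slowly varying function of $\log|z|$. Add a constant multiple of $\chi\gamma$ to $\nabla'$ so that the new connection has $R_\nabla=R_{\nabla'}+\frac12d(\chi\gamma)$. Then (1) holds, and
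\[
\eta=\eta'+d(\chi\gamma)=\chi\rho+d\chi\wedge\gamma .
\]
Since $\rho(x,Jx)=0$ and $|d\chi|\,|\gamma|\le K\delta$, we obtain (2) for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Smooth rank two bundles on $\CP^2$ are classified by their Chern classes \cite{OSS}. So $p=p(E)$, which is congruent to $0$ or $1$ modulo $4$, determines $E$ up to tensoring with a line bundle. Tensoring does not change $R_A^0$. Hence it suffices to construct one bundle with the given $p$ and a tame pair on it. Write $w=\frac32+\varepsilon$, and take $S$ and $L$ as above.

\smallskip
\textit{Step 1: K\"ahler forms.} For $0<\tau\le1$, put
\[
\omega_\tau=\omega_{FS}+\tfrac1{10}\,dd^c(|P|^2+\tau)^{1/2}.
\]
The function $\varphi=\log(|P|^2+\tau)$ satisfies $dd^c\varphi\geq-6\omega_{FS}$, so
\[
dd^ce^{\varphi/2}\geq\tfrac12e^{\varphi/2}dd^c\varphi\geq-3\sqrt2\,\omega_{FS}.
\]
Hence $\omega_\tau\geq\frac12\omega_{FS}$. As $\tau\to0$, the forms $q^*\omega_\tau$ converge on compact subsets of $S\setminus\widetilde C$ to
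\[
\omega_S=q^*\omega_{FS}+\tfrac1{10}\,dd^c|z|^2 .
\]
Thus $\omega_S$ is positive off $\widetilde C$. Along $\widetilde C$, both summands are semipositive and their kernels are transverse. So $\omega_S$ is a K\"ahler form on $S$.

Apply Lemma \ref{lem:cutoff} to $\omega_S$ and $\varepsilon$. The form $\eta$ vanishes on $q^{-1}(U)$, so we can fix $\tau$ such that $\omega_S<2q^*\omega_\tau$ on the support of $\eta$.

\smallskip
\textit{Step 2: the bundle.} Put $\psi=\log|P|^2$ and choose $c$ such that $\{\psi\le c\}\subset U$. Let $G$ be a smooth convex function which is constant near $-\infty$ and is the identity on $[c,\infty)$. Then $G(\psi)$ is smooth on $\CP^2$, and the form
\[
\theta=6\omega_{FS}+dd^cG(\psi)=6\big(1-G'(\psi)\big)\omega_{FS}+G''(\psi)\tfrac{i}{2\pi}\partial\psi\wedge\db\psi
\]
is semipositive, represents $6h$, and vanishes on $W=\{\psi>c\}$. Give $\OO(-3)$ the metric $|b|^2e^{G(\psi)/2}$. Its Chern form is $-\theta/2$.

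Over $W$, the covering $q$ is unramified, and we let $E=q_*L$ with the direct image metric and connection. Over $U$, we let $E=L_0\otimes(\OO\oplus\OO(-3))$, using the Chern connection on the second factor. On $U\cap W$, the map
\[
\OO\oplus\OO(-3)\longrightarrow q_*\OO_S,\qquad (a,b)\mapsto (a+bz)/\sqrt2
\]
is a holomorphic isometry, because $\frac12(|a+bz|^2+|a-bz|^2)=|a|^2+|b|^2|P|$. So it preserves the connections. Tensoring it with $L_0$, we glue the two pieces to a Hermitian bundle $E$ on $\CP^2$ with a connection $A$. In suitable local unitary frames,
\[
R^0_A=\mathrm{diag}(\theta/4,-\theta/4)\ \text{ on }U,\qquad R^0_A=\mathrm{diag}(\eta/2,-\eta/2)\ \text{ on }W,
\]
where $\eta$ is read on one local sheet of $q$.

\smallskip
\textit{Step 3: conclusion.} The K\"ahler form $\kappa=\theta/4+\varepsilon\omega_\tau$ represents $wh$. On $U$, we have $\theta/4<\kappa$. On $W$, Lemma \ref{lem:cutoff} and the choice of $\tau$ give $\frac12|\eta(x,Jx)|<\varepsilon\omega_\tau(x,Jx)$ for $x\neq0$. So $(A,\kappa)$ is tame. Finally, by Chern--Weil theory,
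\[
p(E)=2\int_{\CP^2}\tr(R^0_A\wedge R_A^0)=\frac14\int_{\CP^2}\theta^2+\frac12\int_S\eta^2=9+\frac{e^2}{2}=p. \qedhere
\]
\end{proof}

\section{Gromov--Witten invariants and proof of Theorem \ref{thm:bundle}}

In this section, we show that the constants $\frac32$ and $9$ are sharp. We use two known facts. First, the algebraic Gromov--Witten invariants of a projective manifold equal the symplectic ones \cite{LT}, and the latter are unchanged by symplectic deformation. Consequently, if some invariant in a class $\beta\neq0$ is nonzero, then $a\cdot\beta>0$ for every $a\in\mathcal D(X)$. The second fact is the following case of a theorem of Kim, Kresch and Pantev.

\begin{theorem}\cite{KKP}\label{thm:KKP}
Let $X$ be the zero locus of a transverse section of a globally generated bundle $V$ on a product $T$ of projective spaces, and suppose that $H_2(X;\Z)\cong H_2(T;\Z)$ under the inclusion. Let $V_\beta$ be the bundle on $\overline{\mathcal M}_{0,0}(T,\beta)$ with fiber $H^0(u^*V)$ at a stable map $u$. Then the virtual class of $\overline{\mathcal M}_{0,0}(X,\beta)$ pushes forward to $c_{\mathrm{top}}(V_\beta)\cap[\overline{\mathcal M}_{0,0}(T,\beta)]$.
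\end{theorem}

Let $E$ be a holomorphic rank two bundle on $\CP^2$, twisted so that $c_1(E)=-\nu h$ with $\nu\in\{0,1\}$. On $X=\PP(E)$ we have
\[
h^3=0,\qquad \zeta h^2=1,\qquad \zeta^2=\tfrac p4h^2,\qquad c_1(X)=2\zeta+3h .
\]
Define $\beta\in H_2(X;\Z)$ by $h\cdot\beta=2-\nu$ and $\xi\cdot\beta=2\nu-3$. Then
\begin{equation}\label{eq:area}
c_1(X)\cdot\beta=0,\qquad (f\zeta+wh)\cdot\beta=(2-\nu)\big(w-\tfrac32f\big).
\end{equation}
Let $N(E)$ be the genus zero invariant in the class $\beta$ without insertions.

\begin{proposition}\label{prop:GW}
Define the integer $m$ by $p(E)=4-3\nu-4m$. Then $N(E)=\binom{m}{5-3\nu}$, where the binomial coefficient is regarded as a polynomial in $m$. In particular, $N(E)\neq0$ if $p(E)\geq5$.
\end{proposition}

\begin{proof}
We count curves for special bundles with $m\geq1$, and then extend the formula to all $E$ by interpolation.

\smallskip
\textit{Step 1.} Let $Z\subset\CP^2$ be a set of $m\geq1$ general points. The Serre construction \cite{OSS} gives a bundle $E_Z$ and an exact sequence
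\begin{equation}\label{eq:serre}
0\longrightarrow\OO(-1)\longrightarrow E_Z\longrightarrow I_Z(1-\nu)\longrightarrow0 ;
\end{equation}
the Cayley--Bacharach condition is empty, since $H^0(\OO(-1-\nu))=0$. We have $c_1(E_Z)=-\nu h$ and $p(E_Z)=4-3\nu-4m$.

The composition $\OO_X(-1)\to\pi^*E_Z\to\pi^*\OO(1-\nu)$ vanishes on a divisor $D$ in the class $\xi+(1-\nu)h$. This divisor is the blow-up of $\CP^2$ at $Z$. If $\mathcal E$ is the sum of its exceptional curves, then $\xi|_D=h-\mathcal E$. Therefore
\[
c_1(X)=2D+(1+\nu)h,\qquad c_1(X)|_D=(5-\nu)h-2\mathcal E .
\]
By the first formula, $c_1(X)$ is positive on the fibers and on every irreducible curve not contained in $D$. By the second, it equals $(5-\nu)d-2j$ on the proper transform in $D$ of a smooth curve of degree $d$ through $j$ points of $Z$. A line contains at most two points of $Z$, and a smooth conic contains at most five.

Hence $c_1(X)\geq0$ on every irreducible curve of $h$-degree at most $2-\nu$. Equality holds only for the proper transforms of the curves of degree $2-\nu$ through $5-3\nu$ points of $Z$, and these lie in the class $\beta$. So they are the only stable maps in this class. Each of them is a $(-1)$-curve in $D$ with $c_1(X)=0$, so its normal bundle in $X$ is $\OO(-1)^{\oplus2}$, and it contributes $1$. Thus $N(E_Z)=\binom m{5-3\nu}$.

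\smallskip
\textit{Step 2.} Fix $\nu$ and an integer $t\geq2$, and consider all bundles $E$ for which $E^\vee(t)$ is globally generated. Four general sections generate $E^\vee(t)$, so there is an exact sequence of bundles
\[
0\longrightarrow E(-t)\longrightarrow\OO^{\oplus4}\longrightarrow Q\longrightarrow0 .
\]
Then $X\subset T=\CP^2\times\CP^3$ is the zero locus of a transverse section of the globally generated bundle $V=Q\boxtimes\OO(1)$. The hyperplane class of $\CP^3$ restricts to $\xi+th$. So the image of $\beta$ in $H_2(T)$ does not depend on $E$, and
\[
\dim\overline{\mathcal M}_{0,0}(T,\beta)=2+3(2-\nu)+4\big(2\nu-3+t(2-\nu)\big)\le8t+8 .
\]

A class in $K(\CP^2)$ is determined by its rank and Chern classes. Hence $[Q]=Q_0+m[\OO_{\mathrm{pt}}]$ with $Q_0$ independent of $E$. Pull-back to the universal curve and derived push-forward are additive, so $[V_\beta]=W_0+mW_1$ for two $K$-classes $W_0,W_1$ independent of $E$. Then $c(V_\beta)=c(W_0)c(W_1)^m$. By Theorem \ref{thm:KKP} and the binomial formula, $N(E)=F_t(m)$ for a polynomial $F_t$ of degree at most $8t+8$.

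If $1\le m\le\binom{t+2}2$, then general points $Z$ impose independent conditions on curves of degree $t$. So $I_Z(t+1)$ is globally generated, by Castelnuovo--Mumford regularity. By \eqref{eq:serre}, so is $E_Z^\vee(t)=E_Z(t+\nu)$. Step 1 now gives $F_t(m)=\binom m{5-3\nu}$ for $\binom{t+2}{2}$ values of $m$. For large $t$, the two polynomials therefore coincide. Any given $E^\vee(t)$ is globally generated for large $t$, and the formula follows. Finally, $p\geq5$ means $m<0$.
\end{proof}

Two values of $p$ need a different curve class.

\begin{lemma}\label{lem:small}
If $k=1$ or $2$, then $w>\frac k2f$ for all $f\zeta+wh\in\mathcal D(X_k)$.
\end{lemma}

\begin{proof}
Let $\ell$ be a line in the section $D_-\cong\CP^2$ with normal bundle $\OO(-k)$. Then $(f\zeta+wh)\cdot\ell=w-\frac k2f$. The class $\zeta+\frac k2h$ is nef and vanishes only on the curves in $D_-$. So the stable maps in the class $[\ell]$ are the lines of $D_-$, parametrized by the dual plane. For $k=1$, they are unobstructed, and the invariant with two insertions $h^2$ is $1$. For $k=2$, the obstruction bundle has fibers $H^1(\ell,\OO(-2))$ and is isomorphic to $\OO(-1)$, so the invariant with one insertion $h^2$ is $-1$.
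\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Let $a=f\zeta+wh$. Then $a^3=f(3w^2+\frac p4f^2)$, and the matrix of the form $(\alpha,\alpha')\mapsto\int\alpha\alpha'a$ in the basis $h,\zeta$ is
\begin{equation}\label{eq:matrix}
\begin{pmatrix} f& w\\ w& pf/4\end{pmatrix}.
\end{equation}
There is no odd cohomology, so a symplectic form in the class $a$ is of non-hard Lefschetz type exactly when $4w^2=pf^2$. If $p\le0$, this equation forces $a^3=0$, which is impossible.

Let $p>0$ and $a\in\mathcal D(X)$. Then $a^3>0$, so $f>0$. If $p\ge 5$, Proposition \ref{prop:GW} and \eqref{eq:area} give $w>\frac32f$. If $p=1$ or $4$, then $E$ is smoothly a twist of $\OO\oplus\OO(\sqrt p)$, and Lemmas \ref{lem:tame} and \ref{lem:small} give $2w>\sqrt p\,f$. Thus $4w^2>pf^2$ whenever $0<p\le9$.

Conversely, let $p\geq9$ and $w>\frac32f>0$. Proposition \ref{prop:key} provides a tame pair with $[\kappa]=(w/f)h$. By Lemma \ref{lem:tame}, $f\,\Omega_{A,\kappa}$ lies in the K\"ahler deformation class, and it represents $a$. This proves (2). The ray $2w=\sqrt p\,f>0$ lies in this cone exactly when $p>9$, which completes the proof of (1).
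\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
By \cite{Kl}, a smooth projective toric threefold with $b_2\le2$ is $\CP^3$, some $X_k$, or a $\CP^2$-bundle over $\CP^1$. In the last case the real cohomology ring is $\R[x,y]/(x^2,y^3)$, in which every degree two class with nonzero cube has the hard Lefschetz property. So the first assertion follows from Theorem \ref{thm:bundle}.

For the second, let $d=2n$, $E=\OO(d)\oplus\OO(-d)$, and $X=\PP(E\oplus\OO^{\oplus(n-3)})$. On $X$ we have $h^2\xi^{n-2}=1$, $h\xi^{n-1}=0$, and $\xi^n=d^2$. Hence the form $(\alpha,\alpha')\mapsto\int\alpha\alpha'(\xi+wh)^{n-2}$ on $H^2(X;\R)$ has determinant
\[
\det\begin{pmatrix}1&(n-2)w\\(n-2)w&d^2+\binom{n-2}2w^2\end{pmatrix}=d^2-\binom{n-1}2w^2 .
\]
Its positive root $w$ is greater than $\frac32$, so $E$ has a tame pair $(A,\kappa)$ with $[\kappa]=wh$. As $c_1(E)=0$, we can add a scalar one-form to $A$ so that $\tr R_A=0$. The sum of $A$ and the trivial connection then forms a tame pair with $\kappa$, and Lemma \ref{lem:tame} gives the required form in the class $\xi+wh$.
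\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The idea is to pull back a deformation from a $\CP^1$-bundle $Y$ by a holomorphic map $M'\to Y$. A pull-back can be controlled where the forms tame the complex structure of $Y$. We first arrange that they do so near a section. We then use the $\C^*$-action of $Y$ to push most of $M'$ towards that section.

The section comes from Auroux's extension of Donaldson's theorem \cite{Do}. All norms on $\CP^2$ refer to the fixed Fubini--Study metric.

\begin{theorem}\cite{Au}\label{thm:auroux}
Let $E$ be a Hermitian bundle with connection over $\CP^2$. There are constants $C_0,c_0>0$ such that, for all large $j$, the bundle $E(j)$ has a smooth section $s$ with
\[
|s|\le C_0,\qquad|\db s|\le C_0,\qquad|\nabla s|\le C_0j^{1/2},\qquad|\nabla\nabla s|\le C_0j,
\]
for which $\nabla s$ has a right inverse of norm at most $c_0^{-1}j^{-1/2}$ wherever $|s|<c_0$.
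\end{theorem}

For a section $\phi$ of a projective bundle with connection $A$, let $\nabla\phi$ be the vertical part of $d\phi$. Put $\db_A\phi(x)=\frac12(\nabla\phi(x)+i\nabla\phi(Jx))$, and measure it in the Fubini--Study metric of the fiber.

\begin{lemma}\label{lem:section}
Let $E$ be a Hermitian rank two bundle over $\CP^2$ with a connection $A$, and let $\delta>0$. There are a composition $b:D\to\CP^2$ of blow-ups of points and a smooth section $\phi$ of $\PP(b^*E)$ such that $|\db_{b^*A}\phi(x)|\le\delta|b_*x|$ for all $x\in TD$.
\end{lemma}

\begin{proof}
Take $s$ from Theorem \ref{thm:auroux}, and apply the inverse function theorem in the metric rescaled by $j$. We obtain constants $\varrho,c>0$, independent of $j$, with the following property. The balls of radius $3\varrho j^{-1/2}$ about the zeros of $s$ are disjoint, and $|s|\geq c$ outside the concentric balls of radius $\varrho j^{-1/2}$. We call the latter the small balls.

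Fix a small $\varepsilon>0$. The constants $C_i$ below do not depend on $\varepsilon$ or $j$. Cover $\CP^2$ by finitely many open sets $U_a$ with unitary frames of $E$ in which the connection form has norm at most $\varepsilon$. Each frame defines a holomorphic structure $\db_a$ on $E(j)|_{U_a}$, and $|\db_a-\db_A|\le\varepsilon$.

\smallskip
\textit{Step 1: making $\db_As$ small.} The $L^2$-projection $\Pi$ onto the holomorphic sections of $\OO(j)$ satisfies
\begin{equation}\label{eq:bergman}
\sup|t-\Pi t|\le C_1j^{-1/2}\sup|\db t|
\end{equation}
for every smooth section $t$. By symmetry, it suffices to check this at the origin of an affine chart. There $t$ is a function and $\Pi t(0)=\int t\,d\mu_j$, where $\mu_j$ is the probability measure with density proportional to $(1+|z|^2)^{-j-3}$. By the Cauchy--Pompeiu formula, the mean of $t$ over the circle $\{e^{i\vartheta}z\}$ differs from $t(0)$ by at most a constant times $|z|(1+|z|^2)^{j/2}\sup|\db t|$. Since $\int|z|(1+|z|^2)^{j/2}d\mu_j=O(j^{-1/2})$, we obtain \eqref{eq:bergman}.

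Let $\{\chi_a\}$ be a partition of unity subordinate to $\{U_a\}$, and let $\chi_a'$ be a cut-off function supported in $U_a$ and equal to $1$ on the support of $\chi_a$. Define $s_a=\Pi(\chi_a's)$, componentwise in the $a$-th frame, and put $s'=\sum\chi_as_a$. By \eqref{eq:bergman}, $s_a-s=O(j^{-1/2})$ on the support of $\chi_a$, and so $s'-s=O(j^{-1/2})$. Moreover,
\[
\db_As'=\sum_a\db\chi_a\otimes(s_a-s)+\sum_a\chi_a(\db_A-\db_a)s_a .
\]
Hence $|\db_As'|\le2C_0\varepsilon$ for large $j$.

\smallskip
\textit{Step 2: making $s'$ holomorphic near its zeros.} For large $j$, each ball of radius $3\varrho j^{-1/2}$ about a zero of $s$ lies in some $U_a$, and $|\db_as'|\le4C_0\varepsilon$ on it. On this ball, $\OO(j)$ has a holomorphic frame whose norm is bounded above and below independently of $j$. By the sup-norm estimate for the $\db$-equation on a ball \cite{HL} and rescaling, there is a smooth $u$ on the ball of radius $2\varrho j^{-1/2}$ with
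\[
\db_au=\db_as',\qquad |u|\le C_2\varepsilon j^{-1/2}.
\]
Multiply $u$ by a cut-off function which equals $1$ near the small ball and has derivative at most $C_3j^{1/2}$, and subtract the result from $s'$. Doing this at every zero of $s$, we obtain a section $s''$ with $|\db_As''|\le C_4\varepsilon$.

For large $j$, we have $|s''|\geq c/2$ outside the small balls. On each small ball, $\db_as''=0$, and so $|\db_As''|\le\varepsilon|s''|$. Therefore
\[
|\db_As''|\le C_5\varepsilon|s''|\qquad\text{everywhere.}
\]
The zero set of $s''$ in a small ball is a compact analytic set, so it is finite. Away from its zeros, $s''$ spans a section $\phi$ of $\PP(E)$ with $|\db_A\phi|\le C_6\varepsilon$. Near each zero, $\phi$ is a meromorphic function in the frame of $U_a$. So it extends smoothly after finitely many blow-ups of points, and the estimate extends by continuity. Take $\varepsilon\le\delta/C_6$.
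\end{proof}

\begin{proposition}\label{prop:model}
There are a smooth projective rational surface $D$, Hermitian holomorphic line bundles $\Lambda,\Lambda'$ on $D$, and a path $(A_t,\kappa_t)_{0\le t\le1}$ of tame pairs on $\Lambda\oplus\Lambda'$ such that the forms $\Omega_t=\Omega_{A_t,\kappa_t}$ on $Y=\PP(\Lambda\oplus\Lambda')$ have the following properties.
\begin{enumerate}
\item $\Omega_0$ is K\"ahler.
\item Every $\Omega_t$ tames the complex structure $I$ of $Y$ at all points of the section $D_\infty=\PP(\Lambda)$.
\item The form $\alpha\mapsto\int_Y\alpha^2[\Omega_1]$ is positive definite on a two-dimensional subspace of $H^2(Y;\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:key}, a bundle $E$ with $p(E)=20$ has a tame pair $(A,\kappa)$ with $[\kappa]=2h$. Choose $\delta>0$ such that $\|R_A^0(x,Jx)\|+\delta^2|x|^2\le\kappa(x,Jx)$, and apply Lemma \ref{lem:section}. Let $\Lambda\subset b^*E$ be the line subbundle given by $\phi$, and let $\Lambda'$ be its orthogonal complement. Since $H^2(D,\OO_D)=0$, both admit holomorphic structures. We fix such structures, and we let $A_0$ be the Chern connection of $\Lambda\oplus\Lambda'$.

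Consider the pairs $(A',\kappa')$ on $b^*E$, with $\kappa'$ K\"ahler, which satisfy
\begin{equation}\label{eq:strong}
\|R^0_{A'}(x,Jx)\|+|\db_{A'}\phi(x)|^2<\kappa'(x,Jx)\qquad(x\neq0).
\end{equation}
They are tame, and they form a path-connected set by the argument of Lemma \ref{lem:tame}. One such pair is $(A_0,\kappa_0)$ with $\kappa_0$ large. Another is $(A_1,\kappa_1)=(b^*A,\,b^*\kappa+\varepsilon\kappa_0)$, for any $\varepsilon>0$. Join them by a path satisfying \eqref{eq:strong}. Then (1) holds.

Along $D_\infty$, the structure $I$ preserves the vertical space and the space $TD_\infty=\{(x,\nabla\phi(x))\}$. In the splitting given by $A_t$, this means that
\[
I(x,y)=\big(Jx,\ iy-2i\,\db_{A_t}\phi(x)\big).
\]
By \eqref{eq:coupling}, $\Omega_t((x,y),I(x,y))$ is at least
\[
\kappa_t(x,Jx)-\|R^0_{A_t}(x,Jx)\|-|\db_{A_t}\phi(x)|^2+|y-\db_{A_t}\phi(x)|^2 ,
\]
which is positive for $(x,y)\neq0$. This proves (2).

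Finally, the map $Y\to\PP(E)$ has degree one. As $\varepsilon\to0$, the form in (3), restricted to the span of the pull-backs of $h$ and $\zeta$, tends to \eqref{eq:matrix} with $f=1$, $w=2$, $p=20$. This matrix is positive definite, so (3) holds for small $\varepsilon$.
\end{proof}

We identify $Y\setminus D_\infty$ with the total space of $K=\mathrm{Hom}(\Lambda',\Lambda)$. Its zero section is $D_0=\PP(\Lambda')$, and scalar multiplication on $K$ extends to a holomorphic $\C^*$-action on $Y$.

Let $M$ be projective of dimension $n\geq3$. A linear projection to $\CP^2$ gives a dominant rational map $M\dashrightarrow D$. By Hironaka's theorem, it becomes a surjective morphism $u:M_1\to D$ after blow-ups along smooth centers. Choose a line bundle $\mathcal A$ on $M_1$ such that $\mathcal A\otimes u^*\Lambda$ and $\mathcal A\otimes u^*\Lambda'$ are very ample, and take general sections $s_1$ and $s_2$ of these two bundles. Let $M'$ be the blow-up of $M_1$ along the smooth codimension two submanifold $\{s_1=s_2=0\}$. We denote its map to $D$ by $u$ again. We obtain a morphism
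\[
g=[s_1:s_2]:M'\longrightarrow Y .
\]
The preimage $\Sigma=g^{-1}(D_0)$ is the proper transform of $\{s_1=0\}$. It is smooth, and near $\Sigma$ the map $g$ is the section $s_1/s_2$ of $u^*K$, which vanishes transversally along $\Sigma$.

The fibers of $u:M_1\to D$ have positive dimension, so the ample divisor $\{s_1=0\}$ meets all of them. Hence the irreducible variety $g(M')$ contains $D_0$. It is not equal to $D_0$, so $g$ is surjective. For $\lambda>0$, let $g_\lambda$ be the composition of $g$ with the action of $\lambda\in\C^*$. Fix a K\"ahler form $\omega'$ on $M'$.

\begin{lemma}\label{lem:pullback}
For every $\mu>0$, there is $\lambda>0$ such that $g_\lambda^*\Omega_t+\mu\omega'$ is symplectic for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:model}(2) and compactness, there is $R>0$ such that every $\Omega_t$ tames $I$ outside the disc bundle $K_R=\{|v|\le R\}\subset K$. Since $g_\lambda$ is holomorphic, $g_\lambda^*\Omega_t+\mu\omega'$ tames the complex structure of $M'$ outside $g_\lambda^{-1}(K_R)$, for every $\lambda$.

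It remains to consider $g_\lambda^{-1}(K_R)=\{|s_1/s_2|\le R/\lambda\}$, which shrinks to $\Sigma$ as $\lambda\to\infty$. Let $\mathrm{pr}:K_\Sigma\to\Sigma$ be the restriction of $u^*K$ to $\Sigma$, and let $\bar u:K_\Sigma\to K$ be the natural map. Choose a smooth retraction $r$ of a neighborhood of $\Sigma$ onto $\Sigma$, and an isometry $u^*K\cong r^*K_\Sigma$ which is the identity over $\Sigma$. By transversality, $(r,s_1/s_2)$ maps a neighborhood of $\Sigma$ diffeomorphically onto a disc bundle in $K_\Sigma$. Let $\Psi$ be the inverse map, and put $\Psi_\lambda(v)=\Psi(v/\lambda)$.

For large $\lambda$, the map $\Psi_\lambda$ is a diffeomorphism from the compact set $\{|v|\le R\}\subset K_\Sigma$ onto $g_\lambda^{-1}(K_R)$. The point $g_\lambda(\Psi_\lambda(v))$ is the vector $v$, carried by the chosen isometry to the fiber of $K$ over $u(\Psi(v/\lambda))$. So $g_\lambda\circ\Psi_\lambda\to\bar u$ and $\Psi_\lambda\to\mathrm{pr}$ in $C^1$ as $\lambda\to\infty$. Therefore
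\[
\Psi_\lambda^*\big(g_\lambda^*\Omega_t+\mu\omega'\big)\longrightarrow\bar u^*\Omega_t+\mu\,\mathrm{pr}^*(\omega'|_\Sigma),
\]
uniformly on this compact set and in $t$. The limit is the coupling form of the pair $(u^*A_t,\,u^*\kappa_t+\mu\omega')$ on $u^*(\Lambda\oplus\Lambda')|_\Sigma$. This pair is tame, because $u|_\Sigma$ is holomorphic and $\omega'|_\Sigma$ is K\"ahler. By Lemma \ref{lem:tame}, the limit is nondegenerate, and so are the forms on the left for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma_t=g_\lambda^*\Omega_t+\mu\omega'$, with $\mu$ to be chosen and $\lambda$ as in Lemma \ref{lem:pullback}. The form $\sigma_0$ is K\"ahler. The class $[\sigma_t]=g^*[\Omega_t]+\mu[\omega']$ is of type $(1,1)$, because $Y$ is rational and so $H^2(Y;\C)=H^{1,1}(Y)$. On $H^{1,1}(M';\R)$, consider the forms
\[
Q_t(\alpha,\alpha')=\int_{M'}\alpha\alpha'[\sigma_t]^{n-2}.
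\]
By the Hodge index theorem, $Q_0$ is nondegenerate and has exactly one positive eigenvalue.

Since $g$ is surjective, there is $c>0$ such that $\int_{M'}g^*\gamma\,[\omega']^{n-3}=c\int_Y\gamma$ for all $\gamma\in H^6(Y;\R)$. Since $\dim_\C Y=3$, we have for $\alpha\in H^2(Y;\R)$
\[
Q_1(g^*\alpha,g^*\alpha)=\mu^{n-3}\Big((n-2)\,c\int_Y\alpha^2[\Omega_1]+\mu\int_{M'}g^*\alpha^2\,[\omega']^{n-2}\Big).
\]
By Proposition \ref{prop:model}(3), $Q_1$ has at least two positive eigenvalues if $\mu$ is small. For such $\mu$, some $Q_{t_0}$ has a nonzero vector $\alpha$ in its kernel. The class $\alpha[\sigma_{t_0}]^{n-2}$ is of type $(n-1,n-1)$ and is orthogonal to $H^{1,1}(M')$. So it vanishes by Poincar\'e duality. Reparametrizing $\{\sigma_t\}_{0\le t\le t_0}$, we obtain the required path.
\end{proof}

\section{Proof of Theorem \ref{thm:surface} and Examples}

In dimension four, we add to a product K\"ahler form the Poincar\'e duals of four disjoint Lagrangian tori. Perturbations of this kind were used by Gompf \cite{Gom} to make Lagrangian surfaces symplectic. For our tori, the perturbation can be arbitrarily large.

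\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $N=\Sigma'\times\Sigma''$, and let $v'$ and $v''$ be area forms of total area one on the factors. Each factor contains two disjoint one-holed tori. Choose closed one-forms $a_1,a_2$ supported in the first one-holed torus of $\Sigma'$, and $a_3,a_4$ supported in the second. On $\Sigma''$, choose closed one-forms $b_2,b_3$ supported in the first and $b_4,b_1$ supported in the second. We can arrange that
\[
\int_{\Sigma'}a_1\wedge a_2=\int_{\Sigma'}a_3\wedge a_4=\int_{\Sigma''}b_2\wedge b_3=\int_{\Sigma''}b_4\wedge b_1=1 .
\]
Consider the closed forms
\[
\sigma_t=v'+v''+t\sum_{i=1}^4a_i\wedge b_i\qquad(t\in\R).
\]
The form $a_i\wedge a_j$ vanishes identically unless $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$. The form $b_i\wedge b_j$ vanishes identically unless $\{i,j\}$ is $\{2,3\}$ or $\{4,1\}$. Also, $a_i\wedge v'=0$ and $b_i\wedge v''=0$. Hence $\sigma_t^2=2v'\wedge v''$, and all $\sigma_t$ are symplectic. The form $\sigma_0$ is K\"ahler. In cohomology,
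\begin{align*}
a_1\sigma_1&=a_1v''+v'b_2, & b_2\sigma_1&=v'b_2-a_3v'',\\
a_3\sigma_1&=a_3v''+v'b_4, & b_4\sigma_1&=v'b_4-a_1v''.
\end{align*}
So the nonzero class $x=[a_1-a_3-b_2+b_4]\in H^1(N;\R)$ satisfies $x\cup[\sigma_1]=0$.
\end{proof}

The Lefschetz maps for $k=0$ and $k=n$ are always bijective. All the others can fail at once.

\begin{example}[failure in every degree]
Let $n\geq2$, and let $(T,\omega_T)$ be a flat K\"ahler torus of complex dimension $n-2$. The form $\sigma_1+\omega_T$ lies in the K\"ahler deformation class of $N\times T$. For each $1\le k\le n-1$, there is a nonzero primitive class $\gamma\in H^{k-1}(T;\R)$, and it satisfies $\gamma[\omega_T]^{n-k}=0$. Hence $x\gamma$ is a nonzero element of the kernel of $[\sigma_1+\omega_T]^{n-k}$ on $H^k(N\times T;\R)$.
\end{example}

\begin{example}[toric manifolds with failure in every even degree]
By Theorem \ref{thm:bundle}, the K\"ahler deformation class of $X_4$ contains a form $\sigma$ in the class $\zeta+2h$. This class annihilates $\alpha=\zeta-2h$. Let $n\geq3$, and let $\omega_Z$ be a K\"ahler form on $Z=(\CP^1)^{n-3}$. For each even $k$ with $2\le k\le n-1$, there is a nonzero primitive class $\gamma\in H^{k-2}(Z;\R)$. As before, $\alpha\gamma$ lies in the kernel of $[\sigma+\omega_Z]^{n-k}$. So on the toric manifold $X_4\times Z$, a single form in the K\"ahler deformation class violates the hard Lefschetz property in all these degrees.
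\end{example}

\end{document}
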